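\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\on}{\operatorname}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\mB}{{\mathcal B}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\frakh}{{\mathfrak h}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\Sch}{{\mathbf S}}
\newcommand{\GL}{{\on{GL}}}
\newcommand{\Fl}{{\on{Fl}}}
\newcommand{\pr}{{\on{pr}}}
\newcommand{\tr}{\on{tr}}
\newcommand{\rk}{\on{rk}}
\newcommand{\git}{/\!\!/}

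\title{Isocrystals over finite fields and spectra of Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Hodge polygons of the lattices in an arbitrary isocrystal over a finite field. They are the integral spectra of Hermitian matrices with scalar diagonal blocks, where the blocks are read off from the degree of the field and the Jordan form of the linearized Frobenius. We also give applications to crystalline representations and to invariants in tensor powers.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection{Lattices in isocrystals}
\subsubsection{}
Let $F$ be a finite extension of $\bQ_p$, with uniformizer $\varpi$ and residue field $k_F$. Let $k\supset k_F$ be a perfect field, let $L=F\otimes_{W(k_F)}W(k)$, and let $\sigma$ be the Frobenius automorphism of $L$ over $F$. An isocrystal over $k$ is an $L$-vector space $D$ of finite dimension $n\geq 1$ with a $\sigma$-linear bijection $\varphi$. Its slopes, in decreasing order, form the Newton vector $\nu(D)\in\bQ^n$. An $\mathcal O_L$-lattice $M\subset D$ has type, or Hodge polygon, $\mu=(\mu_1\geq\cdots\geq\mu_n)\in\bZ^n$ if it has a basis $e_1,\ldots,e_n$ such that $\varpi^{\mu_1}e_1,\ldots,\varpi^{\mu_n}e_n$ is a basis of $\varphi(M)$. The subject of this paper is the following question: given $D$, which types occur?

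Mazur's inequality \cite[Theorem 1.4.1]{Ka} says that $\mu\succeq\nu(D)$ in the dominance order. If $k$ is algebraically closed, this is the only condition, by Kottwitz-Rapoport \cite{KR} and Fontaine-Rapoport \cite{FR}; see \cite{Lu,Ga} for other reductive groups. The argument of \cite{FR} adapts to every infinite perfect field, as we explain in Appendix \ref{infinite}. Over a finite field the situation is different. Fontaine and Rapoport point out at the end of \cite[\S 1]{FR} that their theorem is false there: the isocrystal $(F^2,\on{id})$ over $k_F$ has no lattice of type $(1,-1)$.

So assume that $r=[k:k_F]$ is finite, and let $\pi=\varphi^r$, which is an $L$-linear operator. The closest earlier results concern the case where $\pi$ is regular, that is, has one Jordan block for each eigenvalue. Breuil and Schneider \cite[Proposition 3.2]{BS} prescribe only the eigenvalues of $\pi$, and construct admissible filtrations by taking $\pi$ regular; Hu \cite{Hu} extends their result to de Rham representations. For $r=1$ and a separable characteristic polynomial, the question was answered by Rybakov \cite{Ry}, and there are analogues for regular semisimple elements of reductive groups \cite{KV,Ch}. In these cases no inequality beyond Mazur's appears. However, the Frobenius operator on the cohomology of a smooth projective variety is not regular as soon as there are two independent cycle classes of the same codimension defined over $k$. We will answer the question for every $D$ and every $r$.

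\subsubsection{}
A \emph{block datum} is an unordered finite family $\bb=((n_1,s_1),\ldots,(n_l,s_l))$ with $n_i\in\bZ_{\geq0}$, $s_i\in\bQ$ and $\sum n_i=n$. Blocks with $n_i=0$ may be added or dropped at will. Let $P(\bb)\subset\bR^n$ be the set of spectra, written in decreasing order, of the complex Hermitian matrices of the form
\[
\begin{pmatrix}s_1I_{n_1}&*&\cdots&*\\ *&s_2I_{n_2}&\cdots&*\\ \vdots&\vdots&\ddots&\vdots\\ *&*&\cdots&s_lI_{n_l}\end{pmatrix}.
\]
For $d\geq1$, let $\bb^{[d]}$ be obtained by cutting every block into $d$ pieces that are as equal as possible. In other words, $(m,s)$ is replaced by the blocks $(\lfloor (m+i)/d\rfloor,s)$, $0\leq i<d$.

Let $v$ be the valuation of $\bar F$ with $v(\varpi)=1$. For an eigenvalue $\alpha\in\bar F$ of $\pi$ and $j\geq1$, let $m_{\alpha,j}$ be the number of Jordan blocks of $\pi$ with eigenvalue $\alpha$ and size at least $j$. We set
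\[
\bb(D)=\big((m_{\alpha,j},\,v(\alpha)/r)\big)_{\alpha,j}.
\]

\begin{thm}\label{intro:main}
Let $D$ be an isocrystal over a finite field $k$, and let $r=[k:k_F]$. Let $\mu\in\bZ^n$ be decreasing. Then $D$ contains a lattice of type $\mu$ if and only if $\mu\in P(\bb(D)^{[r]})$.
\end{thm}

If all blocks have size one, the Schur-Horn theorem turns this condition into Mazur's inequality. In general it can be decided by the Littlewood-Richardson rule. Let $\Sch_\mu$ denote the irreducible representation of $\GL_n(\bC)$ of highest weight $\mu$.

\begin{cor}\label{intro:cor}
Write $\bb(D)^{[r]}=((n_i,s_i))_i$, and let $e$ be any positive integer with $es_i\in\bZ$ for all $i$.
\begin{enumerate}
\item The isocrystal $D$ contains a lattice of type $\mu$ if and only if the restriction of $\Sch_{e\mu}$ to $\prod_i\GL_{n_i}(\bC)$ contains the character $\prod_i\det^{es_i}$.
\item The isocrystal $D$ contains a lattice of every type $\mu\succeq\nu(D)$ if and only if all eigenspaces of $\pi$ on $D\otimes_L\bar F$ have dimension at most $r$.
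\end{enumerate}
\end{cor}

For $D=(L^n,b\sigma)$, the lattices of type $\mu$ are the $k$-points of the affine Deligne-Lusztig variety $X_\mu(b)$ in the Witt vector affine Grassmannian \cite[\S 3.1]{Zh}. So the theorem decides whether $X_\mu(b)$ has a rational point. By (2), a non-empty $X_\mu(b)$ always has one when $r\geq n$, and for each $r<n$ this fails for $b=1$ and some $\mu$.

\subsection{Admissible filtrations and tensor invariants}
\subsubsection{}
Let $K$ be a finite extension of $L$. A filtration of $D_K=D\otimes_LK$ is called (weakly) admissible if $t_H(D')\leq t_N(D')$ for all sub-isocrystals $D'\subset D$, with equality for $D'=D$. Here $t_H(D')$ is the sum of the jumps of the induced filtration of $D'_K$, and $t_N(D')$ is the sum of the slopes of $D'$. By a theorem of Laffaille, Theorem \ref{intro:main} is the case $K=L$ of the following statement.

\begin{thm}\label{intro:fil}
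Assume that $k$ is finite, and let $d=[K:F]$. Then $D_K$ has an admissible filtration of type $\mu$ if and only if $\mu\in P(\bb(D)^{[d]})$.
\end{thm}

Suppose that $F=\bQ_p$ and that $K/L$ is totally ramified. In view of \cite{CF}, this is the exact condition for the existence of a crystalline representation of $\on{Gal}(\bar K/K)$ with isocrystal $D$ and Hodge filtration of type $\mu$. Its simplest instance, that Frobenius cannot be a scalar when $K=\bQ_p$, $n=2$ and $\mu_1\neq\mu_2$, is the observation used by Coleman and Edixhoven \cite{CE}.

\subsubsection{}
Let us describe the proof. After extending scalars to $\bar F$, a filtration of $D_K$ becomes a $d$-tuple of filtrations of a single vector space with an operator. Admissibility then becomes semistability in the sense of geometric invariant theory. This point of view is due to Totaro \cite{To}, and its relation to Hermitian matrices is the one exploited by Klyachko \cite{Kl}.

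The remaining work consists of two degenerations, both of which rest on the projectivity of the quotient. The first replaces $\pi$ by a semisimple operator with multiplicities $m_{\alpha,j}$. The second is the main step. Since the $d$ filtrations have the same type, $\bZ/d$ acts on the quotient, and we show that it has a fixed point. At such a point the filtrations are the translates of one filtration under an operator $u$ with $u^d=1$, and the eigenspaces of $u$ cut every block into $d$ pieces. Finally, an elementary argument with Hermitian matrices shows that the pieces may be taken almost equal.

For the trivial isocrystal, this gives a statement in representation theory.

\begin{cor}\label{intro:inv}
Let $d\geq1$ and $n_i=\lfloor (n+i)/d\rfloor$ for $0\leq i<d$. Then $\Sch_\mu^{\otimes d}$ has a non-zero $\GL_n$-invariant vector if and only if $\Sch_\mu$ has a non-zero vector fixed by $\GL_{n_0}\times\cdots\times\GL_{n_{d-1}}$.
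\end{cor}

The ``if'' part also follows from the theorem of Rains \cite{Ra} on the eigenvalues of powers of a random unitary matrix, in which the same Levi subgroup appears.

\subsection{Plan of the paper}
In \S~\ref{ss}, we state the geometric form of the result (Theorem \ref{geom}) and set up the invariant theory. The two degenerations are carried out in \S~\ref{deg}. In \S~\ref{iso}, we deduce the statements above and give examples. Appendix \ref{infinite} treats infinite residue fields.

\subsection{Notations}
We write $\bZ^n_+$ for the set of decreasing vectors in $\bZ^n$. For decreasing vectors, $\mu\succeq\nu$ means that $\mu_1+\cdots+\mu_j\geq\nu_1+\cdots+\nu_j$ for all $j$, with equality for $j=n$.

Filtrations are decreasing, exhaustive, separated and indexed by $\bZ$. A filtration $\mF$ has type $\mu$ if $\dim\mF^i/\mF^{i+1}$ is the number of entries of $\mu$ equal to $i$. For a subspace $U$, we put
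\[
\deg_\mF(U)=\sum_i i\dim\big((\mF^i\cap U)/(\mF^{i+1}\cap U)\big).
\]
In a Hermitian vector space, $\pr_U$ is the orthogonal projection onto $U$.

\section{Semistable filtrations of weighted spaces}\label{ss}
This section and the next one take place over $\bC$. Here we introduce the relevant notion of semistability and collect its formal properties.

\subsection{Weighted spaces}
\subsubsection{}
A \emph{weighted space} is an $n$-dimensional vector space with a finite decomposition $V=\bigoplus_aV_a$ and a rational number $s_a$ for each $a$. The $s_a$ need not be distinct. Its block datum is $\bb(V)=((\dim V_a,s_a))_a$. A subspace $U$ is graded if $U=\bigoplus_a(U\cap V_a)$, and then we set
\[
s(U)=\sum_as_a\dim(U\cap V_a).
\]
Let $H=\prod_a\GL(V_a)$, which acts by conjugation on $\frakh=\prod_a\on{End}(V_a)$.

Fix $d\geq1$ and $\mu\in\bZ^n_+$. Let $\Fl$ be the variety of all filtrations of type $\mu$ of $V$; their steps are not required to be graded. For $\mF_\bullet=(\mF_j)_{j\in\bZ/d}\in\Fl^d$ and a graded subspace $U$, let
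\begin{equation}\label{delta}
\delta(U)=\sum_{j}\deg_{\mF_j}(U)-d\,s(U).
\end{equation}

\begin{dfn}
Let $X\in\frakh$. The tuple $\mF_\bullet$ is \emph{semistable for $X$} if $\delta(V)=0$ and $\delta(U)\leq0$ for all graded $X$-stable subspaces $U$. We denote by $\Sigma_d(V,X)$ the set of $\mu\in\bZ^n_+$ for which such a tuple exists.
\end{dfn}

Suppose that $X$ is nilpotent. Let $m_{a,j}$ be the number of Jordan blocks of $X|_{V_a}$ of size at least $j$, and let $\bb(V,X)=((m_{a,j},s_a))_{a,j}$. The following theorem will be proved in \S~\ref{deg}.

\begin{thm}\label{geom}
If $X\in\frakh$ is nilpotent, then $\Sigma_d(V,X)=P(\bb(V,X)^{[d]})\cap\bZ^n$.
\end{thm}

\subsubsection{}
Adding the same integer to all $\mu_i$ and all $s_a$ does not change $\delta$, and it adds a scalar to our Hermitian matrices. So whenever $\mu$ is fixed, we may and will assume that $\mu_n\geq0$ and that all $s_a\geq0$. Then
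\begin{equation}\label{degree}
\deg_\mF(U)=\sum_{i\geq1}\dim(\mF^i\cap U).
\end{equation}
We record the usual Harder-Narasimhan argument.

\begin{lem}\label{HN}
Fix $X$ and $\mF_\bullet$. Among the graded $X$-stable subspaces at which $\delta$ attains its maximum, there is one that contains all the others.
\end{lem}
\begin{proof}
For subspaces $S,U,U'$ we have
\[
\dim(S\cap U)+\dim(S\cap U')\leq\dim(S\cap(U+U'))+\dim(S\cap U\cap U').
\]
If $U,U'$ are graded, then also $s(U)+s(U')=s(U+U')+s(U\cap U')$. By \eqref{degree}, it follows that $\delta(U)+\delta(U')\leq\delta(U+U')+\delta(U\cap U')$. So the sum of two maximizers is a maximizer.
\end{proof}

\subsection{The quotient}\label{quot}
The construction in this subsection follows \cite{Ki,To}.

Choose $e\geq1$ with $es_a\in\bZ$ for all $a$, and let $\chi=\prod_a\det_{V_a}^{\,eds_a}$, a character of $H$. Let $c_i$ be the number of entries of $\mu$ that are $\geq i$. Consider the $H$-module
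\[
E=\Big(\bigotimes_{i=1}^{\mu_1}\wedge^{c_i}V\Big)^{\otimes ed}\otimes\chi^{-1}.
\]
We send $\mF_\bullet$ to the line $\bigotimes_j\bigotimes_i(\wedge^{c_i}\mF_j^i)^{\otimes e}$. This is an $H$-equivariant closed embedding $\Fl^d\to\bP(E)$. Let $Z\subset E$ be the affine cone over its image.

\begin{lem}\label{HM}
Let $w\in Z$ be a non-zero vector over $\mF_\bullet$. Then $\mF_\bullet$ is semistable for $X$ if and only if the closure of the orbit $H\cdot(X,w)\subset\frakh\times E$ does not meet $\frakh\times\{0\}$.
\end{lem}
\begin{proof}
By the Hilbert-Mumford criterion \cite[Theorem 1.4]{Ke}, an orbit closure in an affine $H$-variety meets a closed invariant subset if and only if the point has a limit in that subset along some cocharacter. So we have to decide whether there is a cocharacter $\lambda$ of $H$ such that, as $t\to0$, $\lambda(t)X\lambda(t)^{-1}$ converges and $\lambda(t)w$ tends to $0$.

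Given $\lambda$, let $U_m\subset V$ be the sum of its weight spaces of weight $\geq m$. These subspaces are graded, and $\lambda(t)X\lambda(t)^{-1}$ converges if and only if they are all $X$-stable. Choose $m_0$ with $U_{m_0}=V$. Let $S\subset V$ be a subspace. Using a basis of $S$ adapted to the subspaces $S\cap U_m$, we see that the lowest weight occurring in a generator of $\wedge^{\dim S}S$ is
\[
m_0\dim S+\sum_{m>m_0}\dim(S\cap U_m).
\]
The weight of $\chi\circ\lambda$ is $ed\big(m_0s(V)+\sum_{m>m_0}s(U_m)\big)$. By \eqref{degree}, the lowest weight occurring in $w$ is therefore
\begin{equation}\label{weight}
e\Big(m_0\delta(V)+\sum_{m>m_0}\delta(U_m)\Big),
\end{equation}
and $\lambda(t)w\to0$ if and only if this number is positive.

If $\mF_\bullet$ is semistable for $X$ and the $U_m$ are $X$-stable, then \eqref{weight} is $\leq0$. If $\delta(V)\neq0$, one of the scalar cocharacters $t\mapsto t^{\pm1}$ makes it positive. If $\delta(V)=0<\delta(U)$ for a graded $X$-stable $U$, it is positive for the cocharacter with weight $1$ on $U$ and weight $0$ on a graded complement.
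\end{proof}

For a closed $H$-stable subset $C\subset\frakh$, let
\[
Y_C=\{(X,\mF_\bullet)\in C\times\Fl^d\mid \mF_\bullet\text{ is semistable for }X\}.
\]

\begin{prop}\label{GIT}
\begin{enumerate}
\item The subset $Y_C$ is Zariski open in $C\times\Fl^d$.
\item There is a good quotient $Y_C\to Q_C$ by $H$, and the induced map $Q_C\to\frakh\git H$ is projective.
\item We have $\mu\in\Sigma_d(V,0)$ if and only if the character $\chi^N$ of $H$ occurs in $\Sch_{Ne\mu}^{\otimes d}$ for some $N\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R=\bC[C\times Z]$, graded by the degree in the second factor. The ideal of $C\times\{0\}$ is $R_{>0}$, and invariants separate disjoint closed invariant subsets. So Lemma \ref{HM} says that $Y_C$ is the locus where some homogeneous invariant of positive degree does not vanish. This gives (1). It also shows that $Q_C=\on{Proj}R^H$ is a good quotient of $Y_C$ (see \cite[Chapter 1]{MFK}). It is projective over $\on{Spec}R_0^H=C\git H$, which is closed in $\frakh\git H$. This gives (2).

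For (3), take $C=\{0\}$. Then $R_N$ is dual to the span of the vectors $w^{\otimes N}$ with $w\in Z$. Apart from the twist by $\chi^{-N}$, this span is the $\GL(V)^d$-module generated by a highest weight vector of weight $(Ne\mu,\ldots,Ne\mu)$. As an $H$-module it is thus $\Sch_{Ne\mu}^{\otimes d}\otimes\chi^{-N}$.
\end{proof}

We will use that a good quotient is surjective and categorical, and that each of its fibers contains exactly one closed orbit.

\subsection{Hermitian matrices}
The case of one filtration and $X=0$ is an instance of the Kempf-Ness theorem \cite{KN}. We include the short argument.

\begin{lem}\label{one}
We have $\Sigma_1(V,0)=P(\bb(V))\cap\bZ^n$.
\end{lem}
\begin{proof}
Choose a Hermitian inner product for which the $V_a$ are mutually orthogonal. The map $\mF\mapsto A_\mF=\sum_{i\geq1}\pr_{\mF^i}$ is a bijection from $\Fl$ to the set of Hermitian operators with spectrum $\mu$.

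Suppose that the diagonal blocks of $A_\mF$ are the scalars $s_a$, and let $U$ be graded. Then $\pr_U$ is block diagonal, so $\tr(A_\mF\pr_U)=s(U)$. For any subspace $S$, the trace of $\pr_S\pr_U$ is $\sum_x\|\pr_Sx\|^2$, where $x$ runs over an orthonormal basis of $U$. Taking a basis that extends one of $S\cap U$, we get $\dim(S\cap U)\leq\tr(\pr_S\pr_U)$, with equality for $U=V$. Hence $\deg_\mF(U)\leq s(U)$, with equality for $U=V$.

Conversely, let $w\in Z\setminus\{0\}$ lie over a semistable filtration. Give $E$ the induced inner product. By Lemma \ref{HM}, the closed set $\overline{Hw}\subset Z$ does not contain $0$. Let $w'$ be a point of minimal norm in it, lying over $\mF'$. For every Hermitian $\xi\in\frakh$,
\[
0=\frac{d}{dt}\Big|_{t=0}\log\|\exp(t\xi)w'\|=e\Big(\tr(A_{\mF'}\xi)-\sum_as_a\tr(\xi|_{V_a})\Big).
\]
Indeed, the logarithmic derivative is additive in tensor products, and equals $\tr(\pr_S\xi)$ for a generator of $\wedge^{\dim S}S$. So the diagonal blocks of $A_{\mF'}$ are the scalars $s_a$.
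\end{proof}

A \emph{$d$-subdivision} of a block datum is obtained by replacing each block $(m,s)$ by blocks $(m_0,s),\ldots,(m_{d-1},s)$ with $m_i\geq0$ and $\sum m_i=m$.

\begin{lem}\label{balance}
For every $d$-subdivision $\bb'$ of $\bb$, we have $P(\bb')\subset P(\bb^{[d]})$.
\end{lem}
\begin{proof}
Let $A$ be a Hermitian matrix with diagonal blocks given by $\bb'$. Suppose that two pieces $V'$ and $V''$ of the same block $(m,s)$ satisfy $\dim V'\geq\dim V''+2$. The map $\pr_{V''}A:V'\to V''$ has a non-zero kernel. Let $x$ be a unit vector in it. Then $\langle Ax,x\rangle=s$ and $Ax\perp V''$. Since $A$ is Hermitian, its compression to $V''\oplus\bC x$ is the scalar $s$. The same holds for its compression to $V'\cap x^\perp$.

So we can move one dimension from $V'$ to $V''$ without changing the spectrum. This lowers the sum of the squares of the block sizes. After finitely many steps, the sizes of the pieces of each block differ by at most one, which characterizes $\bb^{[d]}$.
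\end{proof}

\section{Two degenerations}\label{deg}
We now prove Theorem \ref{geom} by reducing it to Lemma \ref{one}. We first remove the operator $X$, and then pass from $d$ filtrations to one.

\subsection{Removing the nilpotent operator}
We use the standard deformation of a nilpotent class to semisimple classes within a sheet (cf.\ \cite{BK}).

Let $X\in\frakh$ be nilpotent. Choose a Jordan basis of each $V_a$. On a Jordan block with basis $x_1,\ldots,x_l$, where $Xx_1=0$ and $Xx_j=x_{j-1}$ for $j>1$, put $Sx_j=jx_j$. This defines a semisimple element $S\in\frakh$. Its eigenspace $V_{a,j}\subset V_a$ for the eigenvalue $j$ has dimension $m_{a,j}$. Let $V^\sharp$ be the weighted space $\bigoplus_{a,j}V_{a,j}$, where $V_{a,j}$ has weight $s_a$. Then $\bb(V^\sharp)=\bb(V,X)$.

\begin{prop}\label{sheet}
We have $\Sigma_d(V,X)=\Sigma_d(V^\sharp,0)$.
\end{prop}
\begin{proof}
The graded subspaces of $V^\sharp$ are the graded $S$-stable subspaces of $V$. So $\Sigma_d(V^\sharp,0)=\Sigma_d(V,S)$. Fix $\mu$, and let $\Omega\subset\frakh$ be the projection of $Y_\frakh$. It is open by Proposition \ref{GIT}(1), and it is stable under $H$ and under multiplication by $\bC^\times$. We need to show that $X\in\Omega$ if and only if $S\in\Omega$.

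Assume that $X\in\Omega$. Then $X+tS\in\Omega$ for some $t\neq0$. On each Jordan block, $X+tS$ is triangular with distinct diagonal entries. So it is $H$-conjugate to $tS$, and $S\in\Omega$.

Assume conversely that $S\in\Omega$. Since $\tr S>0$, we can define a linear form on $\frakh$ by $\ell(T)=\tr T/\tr S$. Let $C$ be the set of $T\in\frakh$ such that
\begin{equation}\label{rank}
\rk\Big(\prod_{i=1}^j\big(T-i\ell(T)\big)\Big|_{V_a}\Big)\leq\sum_{i>j}m_{a,i}=\rk(X^j|_{V_a})\quad\text{for all }a\text{ and }j\geq 1.
\end{equation}
This set is closed and $H$-stable, and it contains $tS$ for all $t$. By Proposition \ref{GIT}(2), the image of $C\cap\Omega$ in $\frakh\git H$ is closed. It contains the image of $tS$ for all $t\neq0$, and therefore the image of $0$. In other words, $C\cap\Omega$ contains a nilpotent element $X'$.

As $\ell(X')=0$, condition \eqref{rank} says that $\rk({X'}^j|_{V_a})\leq\rk(X^j|_{V_a})$ for all $a$ and $j$. By the Gerstenhaber-Hesselink theorem \cite[\S 6.2]{CM}, these inequalities mean that $X'$ lies in the closure of the $H$-orbit of $X$. So the open set $\Omega$ meets this orbit, and $X\in\Omega$.
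\end{proof}

\subsection{Cyclic symmetry}
\subsubsection{}
From now on $X=0$, and we omit it when speaking of semistability. Let $\zeta$ be a primitive $d$th root of unity. The fixed point in the following proof is found by the ``going down'' argument of Koll\'ar and Szab\'o \cite[Appendix]{RY}.

\begin{prop}\label{cyclic}
If $\mu\in\Sigma_d(V,0)$, then there exist $\mG\in\Fl$ and $u\in H$ with $u^d=1$ such that the tuple $(u^j\mG)_{j\in\bZ/d}$ is semistable.
\end{prop}
\begin{proof}
Let $Y\subset\Fl^d$ be the semistable locus and $Y\to Q$ its good quotient. By Proposition \ref{GIT} with $C=\{0\}$, the variety $Q$ is projective. Define $\rho:\Fl^d\to\Fl^d$ by $(\rho\mF_\bullet)_j=\mF_{j+1}$. It commutes with $H$ and preserves $Y$, so it induces an automorphism of $Q$.

Let $\mF_\bullet\in Y$. Choose a complete flag of $V$ transverse to all the $\mF_j$. The filtrations transverse to this flag form an open subset of $\Fl$ isomorphic to an affine space. By interpolation, there is a morphism $f:\bA^1\to\Fl$ with $f(\zeta^j)=\mF_j$ for all $j$. Put
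\[
c:\bA^1\to\Fl^d,\qquad c(t)=\big(f(\zeta^jt)\big)_{j\in\bZ/d}.
\]
Then $c(\zeta t)=\rho\,c(t)$ and $c(1)\in Y$. Therefore $c$ induces a rational map from $\bA^1$ to $Q$. As $Q$ is projective, it extends to a morphism $\bar c:\bA^1\to Q$, which again satisfies $\bar c(\zeta t)=\rho\,\bar c(t)$. In particular, $\bar c(0)$ is fixed by $\rho$.

The unique closed orbit in $Y$ over $\bar c(0)$ is then stable under $\rho$. Let $\mG_\bullet$ be a point of it. There exists $g\in H$ with
\[
g\mG_j=\mG_{j+1}\quad\text{for all }j\in\bZ/d.
\]
Note that $g^d$ fixes every $\mG_j$. The algebra $\bC[g^d]\subset\frakh$ is a product of local Artinian $\bC$-algebras, so its unit $g^d$ has a $d$th root $h\in\bC[g^d]$. Being an invertible polynomial in $g^d$, the element $h$ lies in $H$, commutes with $g$, and fixes every $\mG_j$. Now $u=gh^{-1}$ and $\mG=\mG_0$ have the required properties.
\end{proof}

\subsubsection{}
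Let $u\in H$ with $u^d=1$. We denote by $V^u$ the weighted space obtained by decomposing each $V_a$ into the eigenspaces of $u$, all with weight $s_a$. Its graded subspaces are the graded $u$-stable subspaces of $V$. As $u$ varies, $\bb(V^u)$ runs through all $d$-subdivisions of $\bb(V)$.

\begin{lem}\label{orbit}
Let $\mG\in\Fl$. The tuple $(u^j\mG)_{j\in\bZ/d}$ is semistable on $V$ if and only if the single filtration $\mG$ is semistable on $V^u$.
\end{lem}
\begin{proof}
Let $\delta$ be the function \eqref{delta} of the tuple. If $U$ is graded and $u$-stable, then
\begin{equation}\label{average}
\delta(U)=d\big(\deg_\mG(U)-s(U)\big).
\end{equation}
This proves the ``only if'' part. Conversely, assume that $\mG$ is semistable on $V^u$. As $u$ permutes the members of the tuple, $\delta(uU)=\delta(U)$ for all graded $U\subset V$. So the largest maximizer of $\delta$ given by Lemma \ref{HN} is $u$-stable. By \eqref{average}, the maximum of $\delta$ is $\leq0$, and $\delta(V)=0$.
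\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
By Proposition \ref{sheet}, we may replace $(V,X)$ by $(V^\sharp,0)$, and so assume that $X=0$. By Proposition \ref{cyclic} and Lemmas \ref{orbit} and \ref{one},
\[
\Sigma_d(V,0)=\bigcup_{u^d=1}\Sigma_1(V^u,0)=\bigcup_{\bb'}P(\bb')\cap\bZ^n,
\]
where $\bb'$ runs through the $d$-subdivisions of $\bb(V)$. One of them is $\bb(V)^{[d]}$, and by Lemma \ref{balance} its contribution contains all the others.
\end{proof}

\section{Isocrystals over finite fields}\label{iso}
We return to the notations of the introduction, with $r=[k:k_F]$ finite. We fix an embedding $L\subset\bar F$ over $F$.

\subsection{Descent}
\subsubsection{}
Let $V=D\otimes_L\bar F$. We decompose $V$ into the generalized eigenspaces $V_\alpha$ of $\pi$, and give $V_\alpha$ the weight $v(\alpha)/r$. Let $X$ be the nilpotent part of $\pi$. The graded $X$-stable subspaces $U\subset V$ are exactly the $\pi$-stable ones, and
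\begin{equation}\label{slope}
s(U)=\frac1r\,v(\det\pi|_U).
\end{equation}
Once the weights are fixed, semistability only involves the field structure of $\bar F$. So we can choose a field isomorphism $\bar F\simeq\bC$ and apply the previous sections. By definition, $\bb(V,X)=\bb(D)$.

The next proposition uses the usual unfolding of a restriction of scalars; see \cite[\S 3]{BS} for filtered modules and \cite[\S 3.1]{Zh} for affine Deligne-Lusztig varieties.

\begin{prop}\label{descent}
Let $K/L$ be a finite extension and $d=[K:F]$. Then $D_K$ has an admissible filtration of type $\mu$ if and only if $\mu\in\Sigma_d(V,X)$.
\end{prop}
\begin{proof}
The $L\otimes_F\bar F$-module $\bar D=D\otimes_F\bar F$ is the direct sum of the spaces $D_\iota=D\otimes_{L,\iota}\bar F$, indexed by the $F$-embeddings $\iota:L\to\bar F$. One of them is $V$. The $\bar F$-linear extension of $\varphi$ permutes the $r$ summands cyclically, and its $r$th power acts on $V$ as $\pi$. Therefore
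\[
U\mapsto \tilde U=U\oplus\varphi U\oplus\cdots\oplus\varphi^{r-1}U
\]
is an inclusion preserving bijection from the $\pi$-stable subspaces of $V$ to the $\varphi$-stable $L\otimes_F\bar F$-submodules of $\bar D$.

Similarly, $D_K\otimes_F\bar F=\bigoplus_\tau D_{\tau|_L}$, where $\tau$ runs through the $d$ embeddings of $K$ into $\bar F$ over $F$. We identify each summand with $V$ by a power of $\varphi$. A filtration $\mF$ of $D_K$ of type $\mu$ then gives a tuple $(\mF_\tau)_\tau\in\Fl^d$. We claim that $\mF$ is admissible if and only if this tuple is semistable for $X$.

If $D'\subset D$ is a sub-isocrystal and $U=D'\otimes_L\bar F$, then $\tilde U=D'\otimes_F\bar F$. In this case $\deg_{\mF_\tau}(U)=t_H(D')$ for each $\tau$, and $s(U)=t_N(D')$ by \eqref{slope}. So
\begin{equation}\label{tHtN}
\delta(U)=d\big(t_H(D')-t_N(D')\big),
\end{equation}
and semistability implies admissibility. For the converse, note that for every $\pi$-stable $U$,
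\[
\delta(U)=\deg_{\mF\otimes_F\bar F}(\tilde U\otimes_LK)-\frac{d}{r^2}\,v(\det\pi|_{\tilde U}),
\]
where dimensions and the determinant are taken over $\bar F$. The group $\on{Gal}(\bar F/F)$ acts on $\bar D$ through the second factor. It permutes the submodules $\tilde U$ and preserves the right hand side. So if $U$ is the largest maximizer of $\delta$ (Lemma \ref{HN}), then $\tilde U$ is Galois stable. It thus equals $D'\otimes_F\bar F$ for an $F$-subspace $D'\subset D$, which is necessarily a sub-isocrystal. If $\mF$ is admissible, \eqref{tHtN} shows that the maximum of $\delta$ is $\leq0$ and that $\delta(V)=0$. This proves the claim.

It remains to see that the semistable locus in $\Fl^d$, if non-empty, contains a tuple coming from a filtration of $D_K$. This locus is open by Proposition \ref{GIT}(1), so it suffices to show that such tuples are Zariski dense. The variety of filtrations of $D_K$ of type $\mu$ has an open cell $\bA^m_K$. On this cell, the map $\mF\mapsto(\mF_\tau)_\tau$ is the inclusion $K^m\to K^m\otimes_F\bar F=\prod_\tau\bar F^m$. Its image is dense because $F$ is infinite.
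\end{proof}

\subsubsection{}
Theorem \ref{intro:fil} follows from Proposition \ref{descent} and Theorem \ref{geom}. To pass to lattices, we quote the following consequence of Laffaille's theorem on strongly divisible lattices \cite[Th\'eor\`eme 3.2]{La}.

\begin{prop}[{\cite[Proposition 1.3]{FR}}]\label{Laffaille}
Let $k\supset k_F$ be any perfect field, let $D$ be an isocrystal over $k$, and let $\mu\in\bZ^n_+$. Then $D$ contains a lattice of type $\mu$ if and only if it has an admissible filtration of type $\mu$ by $L$-subspaces.
\end{prop}

Since $[L:F]=r$, Theorem \ref{intro:main} is now the case $K=L$ of Theorem \ref{intro:fil}.

\subsection{Consequences}
\subsubsection{}
We use the saturation theorem of Knutson and Tao \cite{KT} for an arbitrary number of factors (see \cite{Be}). It says that for $\lambda,\lambda^1,\ldots,\lambda^l\in\bZ^n_+$ and $N\geq1$, the representation $\Sch_{N\lambda}$ occurs in $\bigotimes_i\Sch_{N\lambda^i}$ if and only if $\Sch_\lambda$ occurs in $\bigotimes_i\Sch_{\lambda^i}$.

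\begin{lem}\label{branch}
Let $\bb=((n_i,s_i))_i$ be a block datum, let $e\geq1$ satisfy $es_i\in\bZ$ for all $i$, and let $\mu\in\bZ^n_+$. Then $\mu\in P(\bb)$ if and only if the character $\chi=\prod_i\det^{es_i}$ of $\prod_i\GL_{n_i}$ occurs in $\Sch_{e\mu}$.
\end{lem}
\begin{proof}
As before, we may assume that $\mu_n\geq0$ and all $s_i\geq0$. By Lemma \ref{one} and Proposition \ref{GIT}(3), $\mu\in P(\bb)$ if and only if $\chi^N$ occurs in $\Sch_{Ne\mu}$ for some $N\geq1$. Let $\lambda^i\in\bZ^n_+$ have $n_i$ entries equal to $es_i$, followed by zeros. Restriction to a Levi subgroup and tensor products are governed by the same Littlewood-Richardson coefficients. So the multiplicity of $\chi^N$ in $\Sch_{Ne\mu}$ equals that of $\Sch_{Ne\mu}$ in $\bigotimes_i\Sch_{N\lambda^i}$. By saturation, its non-vanishing does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:cor}]
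Part (1) combines Theorem \ref{intro:main} and Lemma \ref{branch}.

For (2), note that $m_{\alpha,1}$ is the dimension of the $\alpha$-eigenspace and that $m_{\alpha,j}\leq m_{\alpha,1}$. If $m_{\alpha,1}\leq r$ for all $\alpha$, then $\bb(D)^{[r]}$ consists of $n$ blocks of size one, whose weights are the slopes of $D$. By the Schur-Horn theorem \cite{Ho}, a Hermitian matrix with diagonal $\nu(D)$ and spectrum $\mu$ exists if and only if $\mu\succeq\nu(D)$.

Otherwise $\bb(D)^{[r]}$ has a block $(m,s)$ with $m\geq2$. By Cauchy's interlacing inequalities, every $\mu\in P(\bb(D)^{[r]})$ satisfies $\mu_2\geq s$. For a large integer $c$, the vector $(t_N(D)+(n-1)c,-c,\ldots,-c)\in\bZ^n_+$ dominates $\nu(D)$ and violates this condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:inv}]
Let $V$ have a single summand, of weight $0$. By Proposition \ref{GIT}(3) and saturation, $\mu\in\Sigma_d(V,0)$ if and only if $\Sch_\mu^{\otimes d}$ has a non-zero invariant. Now apply Theorem \ref{geom}, and then Lemma \ref{branch} with $e=1$.
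\end{proof}

\subsubsection{}
We end with some explicit conditions that go beyond Mazur's inequality.

\begin{rmk}
(i) Suppose that $\pi$ has an eigenspace of dimension $m$ and slope $s$, and let $c=\lceil m/r\rceil$. By interlacing, the type of every lattice in $D$ satisfies $\mu_c\geq s\geq\mu_{n+1-c}$.

(ii) Let $D=(L^n,\sigma)$ with $n=r+1$. Then $\bb(D)^{[r]}$ has one block of size two and $r-1$ blocks of size one, all of weight $0$. The types that occur are exactly the $\mu\in\bZ^n_+$ with
\[
\mu_1+\cdots+\mu_n=0,\qquad\mu_2\geq0\geq\mu_{n-1}.
\]
Indeed, under these conditions the converse of interlacing \cite{FP} gives a Hermitian matrix with spectrum $\mu$ and a zero diagonal block of size two. The complementary diagonal block has trace zero, so it has zero diagonal in a suitable orthonormal basis.

(iii) In general, (i) and Mazur's inequality are not sufficient. Let $D=(L^n,\sigma)$ with $r=2$. There are two zero blocks, of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. The singular value decomposition of the off-diagonal block shows that $\mu$ occurs if and only if $\mu_i+\mu_{n+1-i}=0$ for all $i$. This excludes $(2,0,-1,-1)$, for instance.
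\end{rmk}

\appendix
\section{Infinite residue fields}\label{infinite}
For completeness, we settle the remaining perfect fields. The proof is that of \cite[\S 1]{FR}, except for the way in which a sufficiently general flag is found.

\begin{prop}
Let $k\supset k_F$ be an infinite perfect field, and let $D$ be an isocrystal over $k$. Then $D$ contains a lattice of type $\mu\in\bZ^n_+$ if and only if $\mu\succeq\nu(D)$.
\end{prop}
\begin{proof}
The condition is necessary by Mazur's inequality. For the converse, call a subspace $U$ transverse to a complete flag $B_\bullet$ if $\dim(U\cap B_i)=\max(0,\dim U+i-n)$ for all $i$, where $\dim B_i=i$. We first find a complete flag of $D$ that is transverse to every sub-isocrystal.

Let $\mB$ be the variety of complete flags of $D\otimes_L\bar L$, and fix $N>n^2/4$. Let $\Delta\subset\mB^N$ be the set of tuples for which some subspace is transverse to none of the $N$ flags. Grassmannians of $D\otimes_L\bar L$ are projective of dimension at most $n^2/4$, and for a fixed subspace, non-transversality is a proper closed condition on each flag. So $\Delta$ is a proper closed subset.

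Choose a basis of $D$. Then $\varphi^j=b_j\sigma^j$ with $b_j\in\GL_n(L)$, and $\sigma$ acts coordinatewise on the $L$-points of the standard open cell $\bA^m\subset\mB$. As $k$ is infinite, $1,\sigma,\ldots,\sigma^{N-1}$ are distinct automorphisms of $L$. By the linear independence of characters, the $F$-subspace
\[
\{(x,\sigma x,\ldots,\sigma^{N-1}x)\mid x\in L^m\}\subset L^{mN}
\]
spans $L^{mN}$ over $L$. Since $F$ is infinite, it is Zariski dense. So there is a complete flag $B_\bullet$ of $D$ with $(\varphi^jB_\bullet)_{0\leq j<N}\notin\Delta$. A sub-isocrystal has the same position relative to all the flags $\varphi^jB_\bullet$. It is therefore transverse to $B_\bullet$.

Now assume that $\mu\succeq\nu=\nu(D)$, and take the filtration of type $\mu$ whose steps belong to $B_\bullet$. For a sub-isocrystal $D'$ of dimension $l$,
\[
t_H(D')=\mu_{n-l+1}+\cdots+\mu_n\leq\nu_{n-l+1}+\cdots+\nu_n\leq t_N(D'),
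\]
with equality throughout if $D'=D$. So the filtration is admissible, and Proposition \ref{Laffaille} gives the lattice.
\end{proof}

\end{document}
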